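\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ulZ}{\underline{\mathbb{Z}}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
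\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Norm relations and cohomological Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tambara functors, indexing systems, Burnside rings}
\subjclass[2020]{55P91, 19A22}

\begin{document}

\begin{abstract}
Chan recently proved that multiplicatively cohomological Tambara functors are additively cohomological, as conjectured by Balchin, Quigley, and Spitz. We strengthen this theorem in two directions. First, we show that the implication holds along an arbitrary indexing system, even for bi-incomplete Tambara functors, and that it is an equivalence for quotients of the Burnside Tambara functor. Second, for every finite group we determine exactly which sets of multiplicative relations force all of the additive ones. For example, the single relation belonging to the pair $e\leq G$ is enough if and only if $|G|$ is squarefree.
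\end{abstract}

\maketitle

\section{Introduction}

Tambara functors play the role of commutative rings in equivariant algebra \cite{Tambara}. For a finite group $G$, a $G$-Tambara functor $T$ assigns a commutative ring $T(G/H)$ to each subgroup $H$, and these rings are connected by restrictions $\res^K_H$, additive transfers $\tr^K_H$, multiplicative norms $\nm^K_H$, and conjugations. Many examples from homotopy theory have only some of this structure. For instance, the zeroth homotopy of an $N_\infty$-ring spectrum comes with only the norms allowed by an \emph{indexing system}, and in an incomplete universe some transfers are missing as well. This leads to the incomplete and bi-incomplete Tambara functors of Blumberg and Hill \cite{BHincomplete,BHbi}.

This paper concerns two relations that one can impose for a pair of subgroups $H\leq K$:
\begin{enumerate}
    \item (transfer relation) $\tr^K_H\res^K_H(x)=|K/H|\cdot x$ for all $x\in T(G/K)$,
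    \item (norm relation) $\nm^K_H\res^K_H(x)=x^{|K/H|}$ for all $x\in T(G/K)$.
\end{enumerate}
One calls $T$ \emph{additively cohomological} if it satisfies all transfer relations, and \emph{multiplicatively cohomological} if it satisfies all norm relations. Balchin, Quigley, and Spitz showed that the second property implies the first when $G$ is nilpotent, and conjectured the same for all $G$ \cite[Theorem 59, Conjecture 60]{BQS}. Chan proved their conjecture by reducing it to the nilpotent case \cite[Theorem A]{Chan}.

Chan's theorem assumes that every norm exists and satisfies its relation. This leaves two questions. What can be concluded from only some of the norms? And how much of the hypothesis is needed to reach the full conclusion?

For the first question, we say that $T$ is additively or multiplicatively cohomological \emph{along} an indexing system $\cO$ if the corresponding relation holds whenever $K/H$ is $\cO$-admissible.

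\begin{introtheorem}\label{thm:A}
    Let $G$ be a finite group, let $\cO$ be an indexing system, and let $T$ be a possibly bi-incomplete $G$-Tambara functor having the norms indexed by $\cO$. If $T$ is multiplicatively cohomological along $\cO$, then it is additively cohomological along $\cO$.
\end{introtheorem}

The case of the complete indexing system is Chan's theorem. His proof identifies the universal example with the constant functor $\ulZ$ at all proper subgroups, and no such identification holds for general $\cO$. We instead induct on the size of an admissible set, and use Lazard's lemma on symmetric $2$-cocycles to reduce each step to the vanishing of one element. In particular, we do not assume the nilpotent case.

Even for complete Tambara functors, Theorem~\ref{thm:A} gives new information: the transfer relation for $(H,K)$ follows from the norm relations for the pairs $(H\cap L,L)$ with $L\leq K$ (Corollary~\ref{cor:local}). It does not follow from the norm relation for $(H,K)$ alone (Example~\ref{ex:C8}).

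The converse of Theorem~\ref{thm:A} fails in general, as group cohomology shows \cite[\S 2]{Chan}. Our second result says that it does hold on the image of the Burnside Tambara functor $A_G$.

\begin{introtheorem}\label{thm:B}
    Let $\cO$ be an indexing system. A $G$-Tambara functor $T$ is additively cohomological along $\cO$ if and only if the image of the unit map $A_G\to T$ is multiplicatively cohomological along $\cO$.
\end{introtheorem}

Equivalently, the transfer relations and the norm relations along $\cO$ generate the same Tambara ideal of $A_G$. For the complete indexing system this is Chan's isomorphism $A_G^{\mathrm{mult}}\cong\ulZ$ \cite[Theorem 3.2]{Chan}.

We give a complete answer to the second question. Let $\cS$ be any set of pairs $(H,K)$ with $H\leq K\leq G$. Conjugate pairs give equivalent relations, so we always take $\cS$ to be closed under conjugation. Call $\cS$ \emph{sufficient} if every $G$-Tambara functor which satisfies the norm relations for the pairs in $\cS$ is additively cohomological. For a nontrivial $p$-group $P$, let $\Phi(P)$ be its Frattini subgroup and put
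\[
    V_P=\Sym^{p-1}\Hom(P,\bbF_p).
\]
A maximal subgroup $M=\ker\chi$ of $P$ determines an element $\theta_M=\chi^{p-1}\in V_P$, which does not depend on the choice of $\chi$. For a finite $P$-set $X$ we put $\theta_P(X)=\sum_M a_M(X)\theta_M$, where $a_M(X)$ is the number of orbits of $X$ isomorphic to $P/M$. When $p=2$, this is the sign character of $X$.

\begin{introtheorem}\label{thm:C}
    A set of pairs $\cS$ is sufficient if and only if, for every prime $p$ and every nontrivial $p$-subgroup $P\leq G$, the following elements together span $V_P$:
    \begin{enumerate}[(i)]
        \item $\theta_P(K/H)$, for $(H,K)\in\cS$ with $P\leq K$;
        \item $\theta_M$, for $M<P$ maximal with $\Phi(M)\neq\Phi(P)$.
    \end{enumerate}
\end{introtheorem}

Chan's theorem is the statement that the set of all pairs is sufficient. Theorem~\ref{thm:C} shows that far smaller sets will do. No relation outside the Sylow subgroups is needed, and for groups of squarefree order one relation is enough. For $G=(C_p)^r$ with $r\geq1$, the smallest sufficient sets have exactly $\binom{p+r-2}{p-1}$ elements.

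\medskip
\noindent\textbf{Organization:} Section~\ref{sec:background} fixes notation and collects standard facts. Section~\ref{sec:reduction} constructs the obstruction element, which is used to prove Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:AB}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:C}, independently of the other two. Section~\ref{sec:applications} contains applications and examples.

\section{Tambara functors}\label{sec:background}

In this section we collect the facts that we use, referring to \cite{Tambara,BHincomplete,BHbi} for full definitions. All groups and all sets with group action are finite. The term Tambara functor, without qualification, means that all norms and transfers are present.

\subsection{Indexing systems}

An \emph{indexing system} $\cO$ specifies, for each $K\leq G$, a class of \emph{$\cO$-admissible} $K$-sets. These classes contain the sets with trivial action, and are closed under isomorphism, restriction, conjugation, invariant subsets, disjoint unions, products, and induction from $H$ to $K$ when $K/H$ is admissible.

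A bi-incomplete Tambara functor $T$ has transfers $\tr^K_H$ for the orbits $K/H$ in one indexing system $\cO_a$, and norms $\nm^K_H$ for the orbits in another indexing system $\cO$. The two are required to be compatible, meaning that coinduction along an $\cO$-admissible orbit preserves $\cO_a$-admissible sets \cite{BHbi}. One may always forget norms, so this is the setting of Theorem~\ref{thm:A}. From now on, \emph{admissible} means $\cO$-admissible.

For an $\cO_a$-admissible $K$-set $Y\cong\coprod_j K/L_j$, an admissible $K$-set $X\cong\coprod_i K/H_i$, and $x\in T(G/K)$, we write
\[
    [Y]=\sum_j\tr^K_{L_j}(1),\qquad x^X=\prod_i\nm^K_{H_i}\res^K_{H_i}(x).
\]
The next proposition restates the double coset formulas, Frobenius reciprocity, and the distributive law in this notation. Stabilizers are denoted by subscripts.

\begin{proposition}\label{prop:rules}
    Both constructions commute with restriction and conjugation, and satisfy the following.
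    \begin{enumerate}
        \item The assignment $Y\mapsto[Y]$ takes disjoint unions to sums and products to products, and $[Y]\cdot x=\sum_j\tr^K_{L_j}\res^K_{L_j}(x)$.
        \item If $E\to B$ is a map of $\cO_a$-admissible $K$-sets with fibers $E_b$, then
        \[
            [E]=\sum_{b\in K\backslash B}\tr^K_{K_b}[E_b].
        \]
        In particular, if $w\in T(G/K)$ and $[E_b]=\res^K_{K_b}(w)$ for all $b$, then $[E]=w\cdot[B]$.
        \item The $K$-set $\Map(X,Y)$ of all functions is $\cO_a$-admissible, and $[Y]^X=[\Map(X,Y)]$.
        \item Suppressing restrictions, we have $(x+y)^X=\sum_S\tr^K_{K_S}(x^Sy^{X\setminus S})$, where $S$ runs over representatives for the $K$-orbits of subsets of $X$.
    \end{enumerate}
\end{proposition}

By (3), the $K$-set $\binom Xk\subseteq\Map(X,\{0,1\})$ of $k$-element subsets of an admissible set $X$ is $\cO_a$-admissible. By (1), the transfer relation for $(H,K)$ is equivalent to the single equation $[K/H]=|K/H|$.

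\subsection{Burnside rings, quotients, and coinduction}

The Burnside Tambara functor $A_G$, whose value at $G/K$ is the Burnside ring $A(K)$, is the initial $G$-Tambara functor. The unit map $\eta\colon A_G\to T$ sends a $K$-set $Y$ to $[Y]$. For $L\leq K$, let $\phi_L\colon A(K)\to\bbZ$ be the ring map which counts $L$-fixed points. We write $|x|=\phi_e(x)$ and $I(K)=\ker(\phi_e)$. The norms in $A_G$ satisfy the standard formula
\begin{equation}\label{eq:marks}
    \phi_L(\nm^K_H y)=\prod_{g\in L\backslash K/H}\phi_{g^{-1}Lg\cap H}(y),\qquad y\in A(H);
\end{equation}
see, for instance, \cite{Yoshida}.

\begin{lemma}\label{lem:annihilate}
    Let $T$ be a Tambara functor, and suppose that $w\in T(G/K)$ restricts to zero on all proper subgroups of $K$.
    \begin{enumerate}
        \item We have $\eta(x)w=\phi_K(x)w$ for all $x\in A(K)$.
        \item If $C\leq K$ and $O$ is a transitive $C$-set of prime cardinality $p$ with $[O]=p$ in $T(G/C)$, then $pw=0$.
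    \end{enumerate}
\end{lemma}
\begin{proof}
    By Proposition~\ref{prop:rules}(1) we have $[K/L]w=0$ for $L<K$, which gives (1). For (2), apply (1) to $x=\nm^K_C(O-p)$. Then $\eta(x)=\nm^K_C(0)=0$, while $\phi_K(x)=-p$ by \eqref{eq:marks}.
\end{proof}

Our examples are built in two steps. First, a family of ring ideals in a Tambara functor which is closed under all $\res^K_H$, $\tr^K_H$, $\nm^K_H$, and conjugations is a \emph{Tambara ideal}, and the levelwise quotient is again a Tambara functor \cite[\S 2]{Nakaoka}. Second, we pass from a subgroup to $G$ by coinduction.

\begin{lemma}\label{lem:coinduction}
    Let $P\leq G$ and let $R$ be a $P$-Tambara functor. There is a $G$-Tambara functor $T$ with
    \[
        T(G/K)\cong\prod_{g\in P\backslash G/K}R(P/P_g),\qquad P_g=P\cap gKg^{-1}.
    \]
    For $H\leq K$, let $X_g$ be the $P_g$-set $gKg^{-1}/gHg^{-1}$. Then $\nm^K_H\res^K_H$ and $\tr^K_H\res^K_H$ act factorwise, by $x\mapsto x^{X_g}$ and $x\mapsto[X_g]\cdot x$ respectively.
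\end{lemma}
\begin{proof}
    Regard Tambara functors as defined on all finite sets with action, and put $T(Z)=R(Z|_P)$. This is a Tambara functor because restriction to $P$ preserves disjoint unions, pullbacks, and exponential diagrams. The point $gK\in G/K$ has stabilizer $P_g$ in $P$, and the fiber of $G/H\to G/K$ over it is $X_g$. The formulas follow.
\end{proof}

\section{A reduction}\label{sec:reduction}

In this section $T$ is any bi-incomplete Tambara functor with norms indexed by $\cO$. To make an induction possible, we replace the equation $[X]=|X|$ by a stronger one.

\begin{definition}
    An admissible $K$-set $X$ is \emph{binomial} in $T$ if $\bigl[\binom Xk\bigr]=\binom{|X|}{k}$ in $T(G/K)$ for all $k$.
\end{definition}

Sets with at most one element are binomial. A disjoint union of binomial sets is binomial, by Vandermonde's identity and the decomposition
\[
    \binom{X_1\amalg X_2}{k}\cong\coprod_{i+j=k}\binom{X_1}{i}\times\binom{X_2}{j}.
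\]
To control the first possible failure, we use a result from the theory of formal group laws. For $N\geq2$, let $d_N$ be the greatest common divisor of the integers $\binom Nk$ with $0<k<N$. Recall that $d_N=p$ if $N$ is a power of a prime $p$, and $d_N=1$ otherwise.

\begin{theorem}[{Lazard \cite[Lemme 3]{Lazard}}]\label{thm:lazard}
    Let $R$ be a commutative ring and let $\Gamma\in R[s,t]$ be homogeneous of degree $N\geq2$. Suppose that $\Gamma(s,t)=\Gamma(t,s)$ and
    \begin{equation}\label{eq:cocycle}
        \Gamma(s+t,u)+\Gamma(s,t)=\Gamma(s,t+u)+\Gamma(t,u).
    \end{equation}
    Then $\Gamma$ is an $R$-multiple of the integral polynomial $\bigl((s+t)^N-s^N-t^N\bigr)/d_N$.
\end{theorem}

\begin{proposition}\label{prop:obstruction}
    Let $X$ be an admissible $K$-set with $N\geq2$ elements, and let $d=d_N$. Suppose that, for every subgroup of $G$, all admissible sets with fewer than $N$ elements are binomial. Then there is an element $c\in T(G/K)$ with the following properties.
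    \begin{enumerate}
        \item For $0<k<N$ we have $\bigl[\binom Xk\bigr]-\binom Nk=\frac1d\binom Nk\cdot c$.
        \item For $L\leq K$, we have $\res^K_L(c)=0$ if and only if $X$ is binomial as an $L$-set. In particular, $\res^K_L(c)=0$ whenever $L$ is not transitive on $X$.
        \item For every integer $n\geq1$ we have $n^X-n^N=\frac{n^N-n}{d}\cdot c$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Let $c_k=\bigl[\binom Xk\bigr]-\binom Nk$ and $\Gamma(s,t)=\sum_{0<k<N}c_ks^kt^{N-k}$. Taking complements shows that $c_k=c_{N-k}$, so $\Gamma$ is symmetric.

    Given positive integers $i+j+l=N$, let $F\subseteq\Map(X,\{1,2,3\})$ be the $K$-set of ordered partitions $(S_1,S_2,S_3)$ of $X$ into parts of sizes $i,j,l$. It maps to $\binom{X}{i+j}$ by taking $S=S_1\cup S_2$, with fibers $\binom Si$. It also maps to $\binom Xi$ by taking $S_1$, with fibers $\binom{X\setminus S_1}{j}$. The sets $S$ and $X\setminus S_1$ are admissible for their stabilizers and are smaller than $X$, hence are binomial. Thus Proposition~\ref{prop:rules}(2) gives
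    \[
        \binom{i+j}{i}\left[\binom{X}{i+j}\right]=[F]=\binom{j+l}{j}\left[\binom Xi\right].
    \]
    Subtracting the corresponding identity of cardinalities, we obtain $\binom{i+j}{i}c_{i+j}=\binom{j+l}{j}c_i$. This says that $s^it^ju^l$ has the same coefficient on both sides of \eqref{eq:cocycle}. The other coefficients also agree, because $\Gamma(s,0)=\Gamma(0,t)=0$ implies that \eqref{eq:cocycle} holds when any one variable is set to zero. Theorem~\ref{thm:lazard} now provides an element $c$ satisfying (1).

    The integers $\frac1d\binom Nk$ have greatest common divisor $1$, so $c$ is an integer combination of the $c_k$. Together with (1), this gives the first claim in (2). If $L$ is not transitive, then the $L$-set $X$ is a disjoint union of smaller admissible sets, and so is binomial.

    We prove (3) by induction on $N$. For an admissible set $S$ with $2\leq|S|<N$ the corresponding element $c$ vanishes by (2), so the inductive hypothesis gives $n^S=n^{|S|}$. This also holds when $|S|\leq1$. By Proposition~\ref{prop:rules}(4),
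    \[
        (n+1)^X=n^X+1+\sum_{0<k<N}n^k\left[\binom Xk\right].
    \]
    Writing $\epsilon_n=n^X-n^N$, we find that
    \[
        \epsilon_{n+1}-\epsilon_n=\sum_{0<k<N}n^kc_k=\frac{(n+1)^N-n^N-1}{d}\cdot c.
    \]
    Since $\epsilon_1=0$, summing these equations gives (3).
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

\subsection{From norms to transfers}

Theorem~\ref{thm:A} is the case $X=K/H$, $k=1$ of the following result. The second half of the proof adapts two observations used in \cite{Chan}: norm relations make the kernels of restrictions nil, and these kernels annihilate transfers.

\begin{theorem}\label{thm:binomial}
    Let $T$ be a bi-incomplete Tambara functor which is multiplicatively cohomological along $\cO$. Then $\bigl[\binom Xk\bigr]=\binom{|X|}{k}$ for every admissible set $X$ and every $k$.
\end{theorem}
\begin{proof}
    We induct on $N=|X|$, and may assume $N\geq2$. Say $X$ is a $K$-set, and let $c$ and $d$ be as in Proposition~\ref{prop:obstruction}. We must show that $c=0$. The norm relations give $d^X=d^N$, so Proposition~\ref{prop:obstruction}(3) with $n=d$ says that
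    \begin{equation}\label{eq:divisible}
        c=d^{N-1}c.
    \end{equation}

    Let $C$ be the kernel of the action of $K$ on $X$, and let $m=|K/C|$. The $K$-set $K/C$ is an orbit in the product of $N$ copies of $X$, so it is admissible. Fix $0<k<N$ and put $y=\bigl[\binom Xk\bigr]$. Both $y$ and the integer $\binom Nk$ restrict to $\binom Nk$ in $T(G/C)$. Applying the norm relation for $(C,K)$ to each of them gives $y^m=\binom Nk^m$.

    On the other hand, the stabilizer of a $k$-element subset is not transitive on $X$. Hence $yc=0$ by Propositions~\ref{prop:rules}(1) and~\ref{prop:obstruction}(2). It follows that $\binom Nk^mc=0$ for all $0<k<N$, and therefore $d^mc=0$. Iterating \eqref{eq:divisible}, we conclude that $c=d^{m(N-1)}c=0$.
\end{proof}

\subsection{From transfers to norms}

In this subsection $T$ is a Tambara functor, with all norms, which is additively cohomological along $\cO$.

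\begin{lemma}\label{lem:add-binomial}
    Every admissible set is binomial in $T$.
\end{lemma}
\begin{proof}
    Suppose not, and choose a non-binomial admissible $K$-set $X$ with first $N=|X|$ and then $|K|$ as small as possible. Then $N\geq2$ and $X=K/H$ is transitive. The element $c$ of Proposition~\ref{prop:obstruction} is nonzero, and restricts to zero on all proper subgroups.

    Let $\overline K$ be the image of $K$ in the symmetric group of $X$. If a prime $p$ divides $|\overline K|$, then some cyclic subgroup of $K$ has an orbit $O\subseteq X$ of size $p$. This orbit is admissible, so $[O]=p$, and Lemma~\ref{lem:annihilate}(2) gives $pc=0$. As $c\neq0$, there is only one such prime. Thus $\overline K$ is a $p$-group, $N$ is a power of $p$, and $H$ lies in a normal subgroup $M$ of index $p$ in $K$.

    The $M$-set $M/H\subset X$ is admissible and smaller than $X$, so it is binomial. Hence $p^{M/H}$ equals the integer $m=p^{N/p}$, by Proposition~\ref{prop:obstruction}, or trivially if $M=H$. Counting the orbits of $\Map(K/M,\{1,\dots,m\})$, we get
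    \[
        p^X=\nm^K_M(m)=m+\frac{m^p-m}{p}\,[K/M].
    \]
    The last coefficient is divisible by $p^{N/p-1}$, and hence by $N/p$. Moreover,
    \[
        \frac Np\,[K/M]=\tr^K_M[M/H]=[K/H]=\frac Np\cdot p.
    \]
    We may therefore replace $[K/M]$ by $p$, which gives $p^X=m^p=p^N$. Now Proposition~\ref{prop:obstruction}(3) gives $(p^{N-1}-1)c=0$. Together with $pc=0$ this forces $c=0$, a contradiction.
\end{proof}

Write $X^\circ$ for the set $X$ with trivial action. We next compare $\Map(X,Y)$ with $\Map(X^\circ,Y)$, one piece at a time. For a function $\mu\colon Y\to\mathbb N$, let $\Map_\mu(X,Y)$ be the set of functions $u\colon X\to Y$ with $|u^{-1}(y)|=\mu(y)$ for all $y$.

\begin{lemma}\label{lem:maps}
    If $X$ is an admissible $K$-set, $Y$ is any $K$-set, and $\mu\colon Y\to\mathbb N$ is $K$-invariant, then $[\Map_\mu(X,Y)]=[\Map_\mu(X^\circ,Y)]$ in $T(G/K)$.
\end{lemma}
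\begin{proof}
    We induct on $N=|X|$, for all $K$, $Y$, and $\mu$ at once. The case $N\leq1$ is trivial. We may assume that the values of $\mu$ sum to $N$, and we may replace $Y$ by the support of $\mu$.

    Suppose first that $Y=Y_1\amalg Y_2$, with both parts nonempty and invariant. Let $\mu_i=\mu|_{Y_i}$, and let $k$ be the sum of the values of $\mu_1$, so that $0<k<N$. The map $\Map_\mu(X,Y)\to\binom Xk$ given by $u\mapsto u^{-1}(Y_1)$ has fiber
    \[
        \Map_{\mu_1}(S,Y_1)\times\Map_{\mu_2}(X\setminus S,Y_2)
    \]
    over $S$. By induction, the class of this fiber is the restriction to $K_S$ of
    \[
        w=[\Map_{\mu_1}(\{1,\dots,k\},Y_1)]\cdot[\Map_{\mu_2}(\{1,\dots,N-k\},Y_2)].
    \]
    Proposition~\ref{prop:rules}(2) and Lemma~\ref{lem:add-binomial} give $[\Map_\mu(X,Y)]=\binom Nkw$. The same computation applies to $X^\circ$, which settles this case.

    Now suppose that $Y$ is transitive, so $\mu$ has a constant value $m$ with $m|Y|=N$. Let $E(X)=\Map\bigl(Y,\binom Xm\bigr)$. Since $T$ has all norms, Proposition~\ref{prop:rules}(3) and Lemma~\ref{lem:add-binomial} give
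    \begin{equation}\label{eq:transpose}
        [E(X)]=\left[\binom Xm\right]^Y=\binom Nm^Y=[E(X^\circ)].
    \end{equation}
    An element of $E(X)$ is a relation between $X$ and $Y$. It can thus be viewed as a function $u$ from $X$ to the power set $\mathcal P(Y)$, such that each $y$ lies in $u(x)$ for exactly $m$ points $x$. Sorting these functions by the sizes of their fibers gives
    \[
        [E(X)]=\sum_{\nu\in K\backslash B}\tr^K_{K_\nu}[\Map_\nu(X,\mathcal P(Y))],
    \]
    where $B$ is the $K$-set of functions $\nu\colon\mathcal P(Y)\to\mathbb N$ with $\sum_S\nu(S)=N$ and $\sum_{S\ni y}\nu(S)=m$ for all $y$. The same formula holds for $X^\circ$.

    If $\nu\in B$ is supported on subsets of a single size $j$, then $jN=m|Y|$, so $j=1$. There is exactly one such $\nu$, it is $K$-fixed, and its term in the sum is $[\Map_\mu(X,Y)]$. For every other $\nu$, the group $K_\nu$ is not transitive on the support of $\nu$, so by the first case its term is unchanged when $X$ is replaced by $X^\circ$. Cancelling these terms in \eqref{eq:transpose} completes the proof.
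\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
    If the image of $\eta$ is multiplicatively cohomological along $\cO$, then Theorem~\ref{thm:A} applied to this image gives $[K/H]=|K/H|$ for all admissible $K/H$. Thus $T$ is additively cohomological along $\cO$.

    Conversely, suppose that $T$ is additively cohomological along $\cO$, and let $X$ be an admissible $K$-set. We show by induction on $N=|X|$ that $x^X=x^N$ for all $x\in\eta(A(K))$, the case $N\leq1$ being clear. For $x,y\in\eta(A(K))$, Proposition~\ref{prop:rules}(4), the inductive hypothesis, and Lemma~\ref{lem:add-binomial} give
    \[
        (x+y)^X-x^X-y^X=\sum_{0<k<N}\left[\binom Xk\right]x^ky^{N-k}=(x+y)^N-x^N-y^N.
    \]
    Hence $x\mapsto x^X-x^N$ is additive on $\eta(A(K))$, and it is enough to treat $x=[Y]$ for a $K$-set $Y$. Summing over representatives for the orbits of functions $\mu\colon Y\to\mathbb N$ with total $N$, we have
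    \[
        [Y]^X=[\Map(X,Y)]=\sum_\mu\tr^K_{K_\mu}[\Map_\mu(X,Y)].
    \]
    By Lemma~\ref{lem:maps}, this equals $[\Map(X^\circ,Y)]=[Y]^N$.
\end{proof}

\section{Frattini subgroups and sufficient sets}\label{sec:C}

In this section we prove Theorem~\ref{thm:C}. As in \cite{BQS,Chan} we work with the image of the Burnside functor, and as in \cite{Chan} we examine a minimal group at which something goes wrong. We will see that any such failure is detected by a function of the following kind.

\begin{definition}
    Let $P$ be a nontrivial $p$-group. A function $f$ from the set of maximal subgroups of $P$ to $\bbF_p$ is \emph{balanced} if $\sum_{M>L}f(M)=0$ for every subgroup $L$ of index $p^2$ in $P$.
\end{definition}

We begin by classifying these functions. The fact about polynomials used in the proof is classical in the theory of generalized Reed--Muller codes \cite{DGM}, but we include an argument.

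\begin{lemma}\label{lem:balanced}
    The formula $f(M)=\ell(\theta_M)$ gives a bijection from the linear forms $\ell\colon V_P\to\bbF_p$ which vanish on all $\theta_M$ with $\Phi(M)\neq\Phi(P)$ to the balanced functions.
\end{lemma}
\begin{proof}
    Let $W=\Hom(P,\bbF_p)$. We regard a function $f$ on maximal subgroups as a function on $W$, by setting $f(0)=0$ and $f(\chi)=f(\ker\chi)$ for $\chi\neq0$.

    Let $L$ have index $p^2$. If $L$ does not contain $\Phi(P)$, then $L\Phi(P)$ is the only maximal subgroup containing $L$. A maximal subgroup $M$ arises in this way exactly when $\Phi(M)$ does not contain $\Phi(P)$. Since $\Phi(M)\leq\Phi(P)$, this means $\Phi(M)\neq\Phi(P)$. The subgroups $L$ which do contain $\Phi(P)$ correspond to the two-dimensional subspaces of $W$. Thus $f$ is balanced if and only if it vanishes at all $M$ with $\Phi(M)\neq\Phi(P)$ and sums to zero over every two-dimensional subspace of $W$.

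    The multinomial coefficients of degree $p-1$ are units in $\bbF_p$. Hence sending $\ell$ to the function $\chi\mapsto\ell(\chi^{p-1})$ is a bijection from linear forms on $V_P$ to homogeneous polynomial functions of degree $p-1$ on $W$. In particular, the powers $\chi^{p-1}$ span $V_P$. Such polynomial functions sum to zero over every two-dimensional subspace, since their degree is less than $2(p-1)$.

    It remains to show that any $f$ with vanishing sums over two-dimensional subspaces is of this form. For $v,w\in W$ we have
    \begin{equation}\label{eq:line}
        \sum_{t\in\bbF_p}f(v+tw)=-f(w).
    \end{equation}
    Indeed, this is the hypothesis when $v$ and $w$ are independent, and otherwise it follows from $f(0)=0$ and invariance under $\bbF_p^\times$. Choose coordinates, and represent $f$ by the unique polynomial $F$ of degree less than $p$ in each variable. Suppose that its total degree $D$ is at least $p$, and let $F_D$ be its top homogeneous part.

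    For fixed $w$, the polynomial $\sum_tF(v+tw)$ in $v$ again has degree less than $p$ in each variable, so it is constant by \eqref{eq:line}. The sum $\sum_tt^j$ is $0$ for $0\leq j<p-1$ and is $-1$ for $j=p-1$. So the part of $\sum_tF(v+tw)$ in degree $D-p+1>0$ is $-\partial_w^{p-1}F_D/(p-1)!$, and this must vanish. As the powers $w^{p-1}$ span $V_P$, all partial derivatives of $F_D$ of order $p-1$ vanish. This is impossible for a nonzero polynomial of degree $D\geq p$ whose exponents are all less than $p$. Hence $F$ has degree at most $p-1$. Finally, $f(0)=0$ and invariance under $\bbF_p^\times$ force $F$ to be homogeneous of degree $p-1$.
\end{proof}

For a maximal subgroup $L$ of a $p$-group $Q$ and $y\in A(Q)$, let $a_L(y)$ be the coefficient of $Q/L$ in $y$. Checking on orbits shows that
\begin{equation}\label{eq:coefficients}
    a_L(y)=\frac{\phi_L(y)-\phi_Q(y)}{p},\qquad |y|\equiv\phi_Q(y)+p\sum_La_L(y)\pmod{p^2}.
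\end{equation}
In particular, $\phi_Q(y)\equiv\phi_L(y)\equiv|y|$ modulo $p$. For an integer $n$, let $\delta(n)\in\bbF_p$ be the class of $(n^p-n)/p$. Then $\delta(n+pb)=\delta(n)-b$, and consequently $\delta(n^p)=0$ and $\delta(1+p)=-1$.

\begin{lemma}\label{lem:lambda}
    Let $f$ be any $\bbF_p$-valued function on the maximal subgroups of $P$, and define $\lambda_f\colon A(P)\to\bbF_p$ by $\lambda_f(x)=\sum_Mf(M)a_M(x)$. Let $x,x'\in A(P)$, let $M<P$ be maximal, and let $y\in A(M)$. Then:
    \begin{enumerate}
        \item $\lambda_f(xx')=|x|\lambda_f(x')+|x'|\lambda_f(x)$;
        \item $\lambda_f(\tr^P_My)=f(M)|y|$;
        \item $\lambda_f(\nm^P_My)=f(M)\delta(|y|)+\sum_La_L(y)\sum_{M'>L}f(M')$, where $L$ runs over the maximal subgroups of $M$, and $M'$ over those of $P$;
        \item if $f$ is balanced, $X$ is a $P$-set, and $n=|x|$, then
        \[
            \lambda_f\bigl(x^X-x^{|X|}\bigr)=\lambda_f(X)\,\delta(n)\,n^{|X|-p},
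        \]
        where the right side is read as zero if $|X|<p$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    By \eqref{eq:coefficients} we have $a_M(xx')=\phi_M(x)a_M(x')+a_M(x)\phi_P(x')$, which gives (1). The only orbit of size $p$ that can occur in $\tr^P_My$ is $P/M$, and its coefficient is $\phi_M(y)$. This gives (2).

    For (3), let $z=\nm^P_My$. By \eqref{eq:marks} we have $\phi_P(z)=\phi_M(y)$, $\phi_M(z)=\phi_M(y)^p$, and $\phi_{M'}(z)=\phi_{M\cap M'}(y)$ for maximal $M'\neq M$. Hence \eqref{eq:coefficients} gives, modulo $p$,
    \[
        a_{M'}(z)=a_{M\cap M'}(y),\qquad a_M(z)=\delta(\phi_M(y))=\delta(|y|)+\sum_La_L(y).
    \]
    Multiplying by the values of $f$ and summing proves (3).

    For (4), first consider an orbit $O=P/H$ with $H\leq M$ for some maximal $M$. Then $x^O=\nm^P_M(y)$ for an element $y$ with $|y|=n^{|M/H|}$. Since $f$ is balanced, (3) gives $\lambda_f(x^O)=f(M)\delta(n^{|M/H|})$. This is $f(M)\delta(n)$ if $H=M$ and is zero otherwise, so it always equals $\lambda_f(O)\delta(n)$. Also $\lambda_f(x^{|O|})=0$ by (1), because $p$ divides $|O|$. Thus
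    \[
        \lambda_f\bigl(x^O-x^{|O|}\bigr)=\lambda_f(O)\delta(n),
    \]
    and this holds trivially for the one-point orbit as well. Applying (1) to the products $x^X=\prod_Ox^O$ and $x^{|X|}=\prod_Ox^{|O|}$ over the orbits of $X$, we obtain
    \[
        \lambda_f\bigl(x^X-x^{|X|}\bigr)=\sum_On^{|X|-|O|}\lambda_f(O)\delta(n).
    \]
    Only the orbits of size $p$ contribute, so (4) follows.
\end{proof}

If $f$ corresponds to $\ell$ under Lemma~\ref{lem:balanced}, then $\lambda_f(X)=\ell(\theta_P(X))$. The spanning condition of Theorem~\ref{thm:C} therefore fails at $P$ if and only if there is a nonzero balanced function $f$ such that
\begin{equation}\label{eq:witness}
    \lambda_f(K/H)=0\quad\text{for all }(H,K)\in\cS\text{ with }P\leq K.
\end{equation}
We prove the two directions of the theorem separately.

\begin{proposition}\label{prop:necessary}
    If the spanning condition fails at some $P$, then $\cS$ is not sufficient.
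\end{proposition}
\begin{proof}
    Choose a nonzero balanced $f$ satisfying \eqref{eq:witness}. Define $J\subseteq A_P$ by
    \[
        J(P/P)=I(P)\cap\ker\lambda_f,\qquad J(P/L)=I(L)\quad\text{for }L<P.
    \]
    These are ring ideals by Lemma~\ref{lem:lambda}(1). They are preserved by restrictions and conjugations, and by transfers and norms between proper subgroups. A transfer or norm from a proper subgroup to $P$ factors through a maximal subgroup, and so preserves $J$ by Lemma~\ref{lem:lambda}(2) and (3). Thus $R=A_P/J$ is a $P$-Tambara functor.

    For $L<P$, the identity $x^X=x^{|X|}$ holds in $R(P/L)=\bbZ$ for every $L$-set $X$. By Lemma~\ref{lem:lambda}(4), it holds in $R(P/P)$ for every $P$-set $X$ with $\lambda_f(X)=0$. Let $T$ be the $G$-Tambara functor obtained from $R$ by Lemma~\ref{lem:coinduction}. Since $\cS$ is closed under conjugation, \eqref{eq:witness} shows that $T$ satisfies the norm relation for every pair in $\cS$.

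    Finally, choose $M$ with $f(M)\neq0$. Then $\lambda_f(P/M-p)\neq0$, so $[P/M]\neq p$ in $R(P/P)$. This ring is the factor of $T(G/P)$ indexed by $g=1$, so the transfer relation for $(M,P)$ fails in $T$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
    If the spanning condition holds at every $P$, then $\cS$ is sufficient.
\end{proposition}
\begin{proof}
    Suppose that $T$ satisfies the norm relations for $\cS$ but is not additively cohomological. Choose a minimal subgroup $P\leq G$ for which the finitely generated abelian group $U=\eta(I(P))$ is nonzero. Then $P\neq e$, and every element of $U$ restricts to zero on all proper subgroups.

    We first show that $P$ and $U$ are both finite $p$-groups for one prime $p$. Suppose that $|P|$ is not prime. For each prime $p$ dividing $|P|$ there is then a proper subgroup $C$ of order $p$, and $[C/e]=p$ by minimality. Lemma~\ref{lem:annihilate}(2) gives $pU=0$. This can hold for only one prime, which proves the claim in this case.

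    Suppose instead that $|P|=p$ is prime. Then $V_P$ is nonzero and there are no elements of type (ii). So there is a pair $(H,K)\in\cS$ with $P\leq K$ such that $X=K/H$ has a free $P$-orbit. Given a prime $q\neq p$, let $Q$ be a possibly trivial Sylow $q$-subgroup of $K$, and put $x=|K/Q|-K/Q\in A(K)$. We have $\phi_e(x)=0$ and $\phi_P(x)=|K/Q|$. Because of the free orbit, \eqref{eq:marks} gives $\phi_P(x^X)=0$. Since $\eta(x^{|X|}-x^X)=0$, restricting to $P$ and applying Lemma~\ref{lem:annihilate}(1) shows that $|K/Q|^{|X|}$ annihilates $U$. This integer is prime to $q$. As $q\neq p$ was arbitrary, $U$ is a finite $p$-group.

    In either case we can choose a nonzero homomorphism $\rho\colon U\to\bbF_p$. Define
    \[
        \lambda\colon A(P)\to\bbF_p,\qquad\lambda(x)=\rho\bigl(\eta(x-|x|)\bigr).
    \]
    This is a nonzero additive map which vanishes on $1$ and on $I(P)\cap\ker\eta$. If $L<M<P$ with $M$ maximal, then minimality gives $[P/L]=\tr^P_M[M/L]=|M/L|\cdot[P/M]$. Hence $\lambda(P/L)=|M/L|\,\lambda(P/M)=0$. It follows that $\lambda=\lambda_f$ for the nonzero function $f(M)=\lambda(P/M)$.

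    Let $L$ have index $p^2$ in $P$, and choose a maximal subgroup $M>L$. The element $y=M/L-p$ lies in $I(M)$, so $\eta(y)=0$ and $\nm^P_M(y)\in I(P)\cap\ker\eta$. By Lemma~\ref{lem:lambda}(3),
    \[
        0=\lambda_f(\nm^P_My)=\sum_{M'>L}f(M').
    \]
    Thus $f$ is balanced.

    Finally, let $(H,K)\in\cS$ with $P\leq K$, and regard $X=K/H$ as a $P$-set. For $n=1+p$, the norm relation shows that $n^X-n^{|X|}\in I(P)\cap\ker\eta$. By Lemma~\ref{lem:lambda}(4), the value of $\lambda_f$ on this element is $-\lambda_f(X)$, so $\lambda_f(X)=0$. Hence $f$ satisfies \eqref{eq:witness}, which contradicts the spanning condition at $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
    Combine Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}.
\end{proof}

\section{Applications to small sets of relations}\label{sec:applications}

We conclude by making the theorems explicit in some cases. The first is a form of Theorem~\ref{thm:A} which does not mention indexing systems.

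\begin{corollary}\label{cor:local}
    Let $T$ be a $G$-Tambara functor and let $H\leq K\leq G$. If $T$ satisfies the norm relation for $(H\cap L,L)$ for every $L\leq K$, then it satisfies the transfer relation for $(H,K)$.
\end{corollary}
\begin{proof}
    Declare an $L$-set $X$ to be admissible if $T$ satisfies the norm relation for $(L'_x,L')$ for all $L'\leq L$ and $x\in X$. This class contains the trivial sets, and is closed under isomorphism, restriction, conjugation, invariant subsets, and disjoint unions. It is also closed under products and induction along admissible orbits, because the norm relations for $(L_1,L_2)$ and $(L_2,L_3)$ imply the one for $(L_1,L_3)$. So it is an indexing system along which $T$ is multiplicatively cohomological. It contains $K/H$, by the hypothesis and its conjugates, and Theorem~\ref{thm:A} applies.
\end{proof}

The relations for proper subgroups $L$ cannot be dropped from the hypothesis.

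\begin{example}\label{ex:C8}
    Let $J\subset A_{C_2}$ be the Tambara ideal which is zero at $C_2/e$, and which at $C_2/C_2$ consists of the $x\in I(C_2)$ with $\phi_{C_2}(x)\equiv0\pmod{16}$. Let $T$ be the $C_8$-Tambara functor obtained from $R=A_{C_2}/J$ by Lemma~\ref{lem:coinduction}. Then $T(C_8/C_8)=R(C_2/C_2)$, and $X=C_8/e$ consists of four free $C_2$-orbits.

    For $x\in A(C_2)$, the integers $a=\phi_e(x)$ and $b=\phi_{C_2}(x)$ have the same parity, so
    \[
        \phi_{C_2}(x^X-x^8)=a^4-b^8\equiv0\pmod{16}.
    \]
    Hence $T$ satisfies the norm relation for $(e,C_8)$. However, $\phi_{C_2}(X-8)=-8$, so $T$ does not satisfy the transfer relation for $(e,C_8)$.
\end{example}

Finally, we apply Theorem~\ref{thm:C}.

\begin{corollary}
    Let $G$ be a finite group.
    \begin{enumerate}
        \item The pairs $(M,P)$, where $P$ has prime power order, $M<P$ is maximal, and $\Phi(M)=\Phi(P)$, form a sufficient set.
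        \item The single pair $(e,G)$ is sufficient if and only if $|G|$ is squarefree.
        \item The pairs $(e,C)$ with $C$ of prime order form a sufficient set if and only if every Sylow subgroup of $G$ is cyclic.
        \item If $G=(C_p)^r$ with $r\geq1$, then the least size of a sufficient set is $\binom{p+r-2}{p-1}$.
    \end{enumerate}
\end{corollary}
\begin{proof}
    For (1), note that $\theta_P(P/M)=\theta_M$. So every $\theta_M$ is of type (i) or (ii), and these elements span $V_P$.

    For (2), let $P$ have prime order $p$. Then $V_P$ is one-dimensional, there are no elements of type (ii), and $\theta_P(G/e)=|G/P|\,\theta_e$. The condition at $P$ therefore holds exactly when $p^2$ does not divide $|G|$. If $|G|$ is squarefree, there are no other subgroups $P$ to consider.

    For (3), the condition holds at subgroups of prime order. It also holds at a cyclic $p$-group $P$ of larger order, since its maximal subgroup $M$ has $\Phi(M)\neq M=\Phi(P)$. A noncyclic $p$-group contains a subgroup $P$ isomorphic to $C_p\times C_p$ or to the quaternion group $Q_8$. For these groups there are no elements of either type, so the condition fails.

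    For (4), there are no elements of type (ii), so the condition at $P=G$ requires at least $\dim V_G=\binom{p+r-2}{p-1}$ pairs. Conversely, choose maximal subgroups $M_i$ such that the $\theta_{M_i}$ form a basis of $V_G$. For each nontrivial $P\leq G$, the restriction map $V_G\to V_P$ is surjective and takes $\theta_{M_i}$ to $\theta_P(G/M_i)$. Hence the pairs $(M_i,G)$ form a sufficient set.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BQS}
S.~Balchin, J.~D. Quigley, and B.~Spitz, work on the algebraic geometry of Tambara functors. Statements and numbering are quoted as reported in \cite{Chan}.

\bibitem{BHincomplete}
A.~J. Blumberg and M.~A. Hill, \emph{Incomplete Tambara functors}, Algebr. Geom. Topol. \textbf{18} (2018), 723--766.

\bibitem{BHbi}
A.~J. Blumberg and M.~A. Hill, \emph{Bi-incomplete Tambara functors}, arXiv:2104.10521 (2021).

\bibitem{Chan}
D.~Chan, \emph{Multiplicatively cohomological Tambara functors}, arXiv:2608.23973 (2026).

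\bibitem{DGM}
P.~Delsarte, J.-M. Goethals, and F.~J. MacWilliams, \emph{On generalized Reed--Muller codes and their relatives}, Information and Control \textbf{16} (1970), 403--442.

\bibitem{Lazard}
M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem{Nakaoka}
H.~Nakaoka, \emph{Ideals of Tambara functors}, Adv. Math. \textbf{230} (2012), 2295--2331.

\bibitem{Tambara}
D.~Tambara, \emph{On multiplicative transfer}, Comm. Algebra \textbf{21} (1993), 1393--1420.

\bibitem{Yoshida}
T.~Yoshida, \emph{On the unit groups of Burnside rings}, J. Math. Soc. Japan \textbf{42} (1990), 31--64.

\end{thebibliography}

\end{document}
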